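# On the limiting spectrum of data matrices with general independent columns: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mei, Wang and Yao found the limiting singular value distribution of a $p\times n$ matrix whose columns are independent and have simultaneously diagonalizable covariance matrices. We give a short, self-contained proof of their theorem. It rests on an elementary $L^1$ inequality, valid at every point of the upper half-plane, which says that any two approximate solutions of the limiting equation are close. The diagonals of the expected resolvents are approximate solutions, so they form a Cauchy sequence. Existence, uniqueness and convergence follow together, with no fixed point theorem, analytic continuation or Gaussian comparison. The proof requires only a first-moment condition on quadratic forms and also covers link functions that vary with $n$.

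*MSC2020:* Primary 60B20; secondary 62H10.

*Keywords:* Large data matrix, limiting spectral distribution, independent columns, variance profile, stability.

## 1. Introduction

In many high-dimensional data sets the observations are independent but do not share a distribution. Let $X_n=(x_1,\dots,x_n)$ be a $p\times n$ matrix with independent columns in $\mathbb R^p$ or $\mathbb C^p$. The squared singular values of $X_n/\sqrt n$ are described by the spectrum of
$$
S_n=\frac1n\sum_{i=1}^n x_ix_i^*. \tag{1.1}
$$
We write $\mu_{S_n}$ for the empirical spectral distribution, which gives mass $1/p$ to each eigenvalue. Its weak limit, if there is one, is the limiting spectral distribution (LSD). All limits are taken in the regime
$$
n\to\infty,\qquad c_n:=p/n\to c\in(0,\infty). \tag{1.2}
$$

The following results are the closest to our subject; see [3] for general background.

(a) *A common covariance matrix.* The Marčenko–Pastur law [10, 13] was extended by Bai and Zhou [4] to columns with dependent coordinates, provided their quadratic forms concentrate. Yaskov [16] gave a short proof for isotropic i.i.d. columns. In these models the limit is determined by one scalar equation.

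(b) *Variance profiles.* For independent entries with unequal variances, the unknown becomes a function. Hachem, Loubaton and Najim [6] treated continuous profiles. Equations of this type are studied in depth in [1, 2].

(c) *Different covariance matrices.* Wagner, Couillet, Debbah and Slock [14], Yin [17] and Louart [9] approximate the resolvent of $S_n$ through a system of $n$ deterministic equations. Yaskov [15] compares $S_n$ with a Gaussian model.

(d) *Simultaneously diagonalizable covariance matrices.* Mei, Wang and Yao [12] parametrize the population eigenvalues by a link function and obtain an LSD. They apply it to realized covariance matrices, matrix autoregressions and mixtures.

A proof of the theorem in (d) must show that a functional equation has a solution, that the solution is unique, and that the random matrix follows it. These tasks are usually handled by separate arguments.

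Here one estimate serves for all three. The equation has a row half and a column half, whose kernels are transposes of each other. We compare two candidate solutions in each half, using the geometric mean of their imaginary parts as a weight. After integration the terms containing the kernel cancel, and what remains is $\operatorname{Im}z$ times the $L^1$ distance between the candidates. Thus $\operatorname{Im}z$ never has to be large.

Section 2 states the results. Section 3 compares the proof with earlier ones and records what it borrows. Section 4 gives a rate of convergence. The complete proof is in the Appendix.

## 2. Main Results

For $z\in\mathbb C^+=\{z:\operatorname{Im}z>0\}$, let
$$
m_n(z)=\int\frac{d\mu_{S_n}(x)}{x-z}=\frac1p\operatorname{tr}(S_n-zI)^{-1}
$$
be the Stieltjes transform of $\mu_{S_n}$. The operator norm is written $\|\cdot\|$. The columns, matrices and parameters below may all depend on $n$.

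**Assumption 1.** The columns $x_1,\dots,x_n$ are independent, and there are deterministic matrices $\Sigma_1,\dots,\Sigma_n$ with the following properties.

1. For a single unitary matrix $U_n$, we have $\Sigma_i=U_n^*\operatorname{diag}(\lambda_{i,1},\dots,\lambda_{i,p})U_n$ for all $i$.
2. $\lambda_{i,l}=f(a_l,b_i)$, where $a_l\in\mathbb R^k$, $b_i\in\mathbb R^{k'}$, and $f:\mathbb R^k\times\mathbb R^{k'}\to[0,\infty)$ is a fixed bounded continuous function.
3. The measures $G_p=p^{-1}\sum_l\delta_{a_l}$ and $H_n=n^{-1}\sum_i\delta_{b_i}$ converge weakly to probability measures $G$ and $H$.
4. Quadratic forms concentrate on average:
$$
\varepsilon_n:=\frac1{n^2}\sum_{i=1}^n\ \sup_{\|B\|\le1}\mathbb E\,\big|x_i^*Bx_i-\operatorname{tr}(B\Sigma_i)\big|\longrightarrow0. \tag{2.1}
$$

**Remark 2.1.** In [12, Assumption 1], the entries are centred with finite fourth moments, and
$$
\frac1{n^3}\sum_{i=1}^n\mathbb E\,\big|x_i^*B_ix_i-\operatorname{tr}(B_i\Sigma_i)\big|^2\longrightarrow 0 \tag{2.2}
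$$
for all uniformly bounded $B_1,\dots,B_n$. This implies (2.1). Indeed, if $B_i$ attains the $i$-th supremum in (2.1), then $\varepsilon_n^2$ is at most the left side of (2.2) by the Cauchy–Schwarz inequality. The next theorem therefore contains [12, Theorem 2.1].

**Theorem 2.1.** *Let Assumption 1 and (1.2) hold.*

*(i) For each fixed $z\in\mathbb C^+$, exactly one Borel function $K(\cdot,z)$ on $\mathbb R^k$ satisfies $\operatorname{Im}K\ge0$, $\operatorname{Im}(zK)\ge0$ and*
$$
K(a,z)=\int\frac{f(a,b)}{-z+c\displaystyle\int\frac{f(a',b)}{1+K(a',z)}\,dG(a')}\,dH(b). \tag{2.3}
$$
*Any function meeting these conditions $G$-almost everywhere agrees with $K(\cdot,z)$ $G$-almost everywhere.*

*(ii) Almost surely, $\mu_{S_n}$ converges weakly to a deterministic probability measure $\mu$, whose Stieltjes transform is*
$$
m(z)=-\frac1z\int\frac{dG(a)}{1+K(a,z)}. \tag{2.4}
$$

The extension to varying link functions, [12, Theorem 2.2], comes from the same proof.

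**Assumption 2.** We have $\lambda_{i,l}=f_n(a_l,b_i)$ for nonnegative, uniformly bounded Borel functions $f_n$, and $\iint|f_n-f|\,dG_p\,dH_n\to0$ for some bounded continuous $f\ge0$.

**Theorem 2.2.** *Theorem 2.1 remains true with Assumption 2 in place of item 2 of Assumption 1.*

## 3. Relation to the existing works

### 3.1. The original proof

We refer throughout to the August 2021 arXiv version of [12]. Its proof has nine steps. It compares the resolvent with that of a random auxiliary matrix, proves concentration for both, extracts convergent subsequences of kernels, and ends with a contraction estimate for large $\operatorname{Im}z$.

Two points in that argument call for additional work. The auxiliary matrix depends on every column, so it must be decoupled from $x_i$ before (2.2) applies. Also, uniqueness for large $\operatorname{Im}z$ extends directly to other $z$ only among solutions analytic in $z$. Neither point arises below: the resolvent is tested against deterministic diagonal matrices, and uniqueness is proved at each $z$ separately.

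### 3.2. Gaussian comparison and deterministic equivalents

For real data, one could pass to Gaussian columns by [15, Remark 1] and then adapt the variance profile analysis of [6]. This route needs a Lindeberg replacement, an iterative construction of the solution for large $\operatorname{Im}z$, a normal family argument, and a convergence proof for the Gaussian model.

The results of [9, 14, 17] allow noncommuting $\Sigma_i$, which we do not. However, [14, 17] take the columns to be linear images of vectors with independent entries. The bounds of [9] use the worst column rather than the average in (2.1), and their proofs construct the deterministic equivalent for matrix-valued spectral parameters. In each case, passing from the finite system to (2.3) is a further step. The proof below never solves the finite system.

### 3.3. Sources of the ingredients

Lemma A.2 is the standard leave-one-out computation of [13, 4]. It starts from the same trace identity as [16], with a diagonal matrix of phases inserted.

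Proving uniqueness from imaginary parts and the Cauchy–Schwarz inequality goes back at least to [13]. Inequality (A.4) expresses the familiar behaviour of the hyperbolic quantity $|w_1-w_2|/\sqrt{\operatorname{Im}w_1\operatorname{Im}w_2}$ under averaging, translation and inversion. This is used to obtain contractions in a supremum metric in [8] and [1, Section 4]; see also [7]. In [1], symmetry of the kernel is also combined with the imaginary part of the equation to bound the linearized operator.

Our contribution is the integrated nonlinear estimate of Lemma A.1, and its use to construct the solution from the random matrices themselves. The $L^1$ norm is the natural one here, since both (2.1) and the weak convergence of $G_p$ and $H_n$ control only averages.

## 4. Application: a rate of convergence

The proof is quantitative at each $z$. For example, it gives the following bound, which we do not claim is sharp.

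**Corollary 4.1.** *In Theorem 2.1, let $a_l=l/p$ and $b_i=i/n$, and let $f$ be Lipschitz. For each $z\in\mathbb C^+$,*
$$
\mathbb E\,|m_n(z)-m(z)|=O\big(\varepsilon_n+n^{-1/2}+|c_n-c|\big).
$$

## Appendix A. Proof of Theorems

Besides basic measure theory and linear algebra, we use three textbook facts.

- *McDiarmid's inequality* [11]. Let $Y$ be a real function of $n$ independent random vectors that changes by at most $\gamma$ when any one of them is changed. Then $\mathbb P(|Y-\mathbb EY|\ge t)\le2e^{-2t^2/(n\gamma^2)}$.
- *Skorokhod's representation* [5]. If probability measures $P_n$ on $\mathbb R^k$ converge weakly to $P$, there are random vectors on $[0,1]$, with Lebesgue measure, that have laws $P_n$ and converge almost everywhere to one with law $P$.
- *The Stieltjes continuity theorem* [3, Appendix B]. Probability measures converge weakly to a probability measure $\mu$ if and only if their Stieltjes transforms converge to that of $\mu$ on $\mathbb C^+$.

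Fix $z\in\mathbb C^+$ and put $\eta=\operatorname{Im}z$. Let $M$ bound $f$ and all $\lambda_{i,l}$. The letter $C$ denotes constants depending only on $z$, $M$, $\sup c_n$ and $\inf c_n$. Set
$$
\Gamma=\{w\in\mathbb C:\operatorname{Im}w\ge0,\ \operatorname{Im}(zw)\ge0\},\qquad
\Gamma_0=\{w\in\Gamma:|w|\le1/\eta\},\qquad
\phi(w)=\frac{-1}{z(1+w)}.
$$
The set $\Gamma$ is a closed convex cone. For $w\in\Gamma$ we have $\operatorname{Im}(z+zw)\ge\eta$ and $\operatorname{Im}(1+w)\ge0$. Also, $\phi(w)-\phi(w')=z\phi(w)\phi(w')(w-w')$. Hence
$$
\phi(\Gamma)\subset\Gamma_0,\qquad|\phi(w)-\phi(w')|\le|z|\eta^{-2}|w-w'|\quad(w,w'\in\Gamma). \tag{A.1}
$$

### A.1. Approximate solutions are close to each other

For a measurable kernel $F:[0,1]^2\to[0,M]$, write
$$
Fh(s)=\int_0^1F(s,t)h(t)\,dt,\qquad F^\top h(t)=\int_0^1F(s,t)h(s)\,ds.
$$
Let $\mathcal U$ be the closed subset of $L^1[0,1]$ consisting of the $\Gamma_0$-valued functions. By (A.1),
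$$
\Psi u=\Psi_{F,c}\,u:=\phi\big(F\phi(cF^\top u)\big)
$$
maps $\mathcal U$ into itself. Since $\phi$ is bounded and Lipschitz on $\Gamma$, and $\|Fh-F'h'\|_1\le M\|h-h'\|_1+\|h'\|_\infty\|F-F'\|_1$, we have
$$
\|\Psi_{F,c}\,u-\Psi_{F',c'}\,u'\|_1\le C\big(\|u-u'\|_1+\|F-F'\|_1+|c-c'|\big). \tag{A.2}
$$

**Lemma A.1.** *For all $u_1,u_2\in\mathcal U$,*
$$
\|u_1-u_2\|_1\le C\big(\|u_1-\Psi u_1\|_1+\|u_2-\Psi u_2\|_1\big).
$$

*Proof.* For a pair $h=(h_1,h_2)$ of numbers or functions with nonnegative imaginary parts, put
$$
\delta_h=|h_1-h_2|,\qquad\rho_h=\sqrt{\operatorname{Im}h_1\,\operatorname{Im}h_2}.
$$

(a) *A pointwise inequality.* Suppose $y_j=-1/(\zeta+\int h_j\,d\nu)$ for $j=1,2$, where $\operatorname{Im}\zeta\ge0$ and $\nu$ is a finite positive measure. Then $\operatorname{Im}y_j=|y_j|^2(\operatorname{Im}\zeta+\int\operatorname{Im}h_j\,d\nu)$. The triangle and Cauchy–Schwarz inequalities give, respectively,
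$$
\delta_y\le|y_1y_2|\int\delta_h\,d\nu,\qquad
\rho_y\ge|y_1y_2|\Big(\operatorname{Im}\zeta+\int\rho_h\,d\nu\Big). \tag{A.3}
$$
Therefore
$$
\delta_y\Big(\operatorname{Im}\zeta+\int\rho_h\,d\nu\Big)\le\rho_y\int\delta_h\,d\nu. \tag{A.4}
$$

(b) *The cancellation.* Split $\Psi$ into its two halves:
$$
v_j:=z\phi(cF^\top u_j)=\frac{-1}{1+cF^\top u_j},\qquad w_j:=\Psi u_j=\frac{-1}{z+Fv_j}.
$$
By (A.1), $\operatorname{Im}v_j\ge0$ and $|v_j|\le|z|/\eta$. Applying (A.4) with $\zeta=1$ and with $\zeta=z$ gives
$$
\delta_v\,F^\top\rho_u\le\rho_v\,F^\top\delta_u,\qquad
\delta_w\,(\eta+F\rho_v)\le\rho_w\,F\delta_v.
$$
Integrate both inequalities over $[0,1]$. By Fubini's theorem the first becomes $\int\rho_u\,F\delta_v\le\int\delta_u\,F\rho_v$. Adding it to the second, we obtain
$$
\eta\int\delta_w\le\int(\rho_w-\rho_u)\,F\delta_v+\int(\delta_u-\delta_w)\,F\rho_v. \tag{A.5}
$$
For exact solutions $w_j=u_j$, and the right side vanishes.

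(c) *The error terms.* Let $e=|u_1-w_1|+|u_2-w_2|$. Then $|\delta_u-\delta_w|\le e$ and $|\rho_w^2-\rho_u^2|\le e/\eta$. By (A.3),
$$
\rho_w\ge\eta|w_1w_2|\ge\eta\,(|z|+M|z|/\eta)^{-2},
$$
so $|\rho_w-\rho_u|\le|\rho_w^2-\rho_u^2|/\rho_w\le Ce$. Both $F\delta_v$ and $F\rho_v$ are at most $2M|z|/\eta$. Thus (A.5) gives $\int\delta_w\le C\int e$, and the lemma follows from $\delta_u\le\delta_w+e$. ∎

### A.2. The expected resolvent is an approximate solution

Replacing $x_i$ by $U_nx_i$ and $\Sigma_i$ by $U_n\Sigma_iU_n^*$ changes neither $\mu_{S_n}$ nor $\varepsilon_n$. We may therefore assume that each $\Sigma_i$ is diagonal. Let $R=(S_n-zI)^{-1}$, and define the deterministic numbers
$$
g_l=\mathbb ER_{ll},\qquad
\tau_i=\frac1n\sum_{l=1}^p\lambda_{i,l}\,g_l,\qquad
\kappa_l=\frac1n\sum_{i=1}^n\lambda_{i,l}\,\phi(\tau_i).
$$
Since $1/(\lambda-z)\in\Gamma_0$ for $\lambda\ge0$, the spectral theorem gives $g_l\in\Gamma_0$. Hence $\tau_i,\kappa_l\in\Gamma$.

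**Lemma A.2.** *We have*
$$
\frac1p\sum_{l=1}^p|g_l-\phi(\kappa_l)|\le C(\varepsilon_n+n^{-1/2}).
$$

*Proof.* (a) *Removing a column.* Put $r_i=x_i/\sqrt n$, $R_i=(S_n-r_ir_i^*-zI)^{-1}$ and $q_i=r_i^*R_ir_i\in\Gamma$. The matrix $R_i$ is normal, independent of $x_i$, and has norm at most $1/\eta$. The Sherman–Morrison formula gives
$$
R=R_i-\frac{R_ir_ir_i^*R_i}{1+q_i},\qquad Rr_i=-z\phi(q_i)R_ir_i. \tag{A.6}
$$
Since $\eta\|R_i^*r_i\|^2=\eta\|R_ir_i\|^2=\operatorname{Im}q_i\le|1+q_i|$, it follows that
$$
|\operatorname{tr}B(R-R_i)|\le\|B\|/\eta\quad\text{for every }B. \tag{A.7}
$$
So changing one column changes $\operatorname{tr}BR$ by at most $2\|B\|/\eta$. For deterministic $B$ with $\|B\|\le1$, McDiarmid's inequality for the real and imaginary parts yields
$$
\mathbb P\big(|n^{-1}\operatorname{tr}B(R-\mathbb ER)|\ge t\big)\le4e^{-n\eta^2t^2/4},
\qquad\text{hence}\qquad
\mathbb E\,|n^{-1}\operatorname{tr}B(R-\mathbb ER)|\le Cn^{-1/2}. \tag{A.8}
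$$

(b) *Quadratic forms.* Let $D=\operatorname{diag}(\theta_1,\dots,\theta_p)$ be deterministic, with $|\theta_l|=1$. Set
$$
q_i^D=r_i^*DR_ir_i,\qquad
\tau_i^D=\frac1n\operatorname{tr}(\Sigma_iD\,\mathbb ER)=\frac1n\sum_l\theta_l\lambda_{i,l}\,g_l.
$$
For $D=I$ these are $q_i$ and $\tau_i$. We have
$$
n(q_i^D-\tau_i^D)=\big[x_i^*DR_ix_i-\operatorname{tr}(DR_i\Sigma_i)\big]+\operatorname{tr}\Sigma_iD(R_i-R)+\operatorname{tr}\Sigma_iD(R-\mathbb ER).
$$
Bound the first term by conditioning on $R_i$ and using (2.1), the second by (A.7), and the third by (A.8). This gives
$$
\frac1n\sum_i\mathbb E\,|q_i^D-\tau_i^D|\le C(\varepsilon_n+n^{-1/2}). \tag{A.9}
$$

(c) *The equation.* From $I+zR=RS_n$ and (A.6),
$$
\sum_l\theta_l(1+zR_{ll})=\sum_ir_i^*DRr_i=-z\sum_i\phi(q_i)\,q_i^D.
$$
By definition, $z\sum_l\theta_l\kappa_lg_l=z\sum_i\phi(\tau_i)\tau_i^D$. Take expectations in the first identity and add the second:
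$$
\sum_l\theta_l\,z(1+\kappa_l)\big(g_l-\phi(\kappa_l)\big)=z\sum_i\mathbb E\big[\phi(\tau_i)\tau_i^D-\phi(q_i)q_i^D\big]. \tag{A.10}
$$
By (A.1) and $|\tau_i^D|\le c_nM/\eta$, the expression in square brackets has modulus at most $C(|q_i-\tau_i|+|q_i^D-\tau_i^D|)$. By (A.9), the right side of (A.10) therefore has modulus at most $Cn(\varepsilon_n+n^{-1/2})$.

Now choose the phases $\theta_l$ so that every term on the left is nonnegative. This choice is deterministic. Since $|z(1+\kappa_l)|\ge\eta$, the lemma follows. ∎

### A.3. Proof of Theorems 2.1 and 2.2

We prove Theorem 2.2. Theorem 2.1 is the case $f_n=f$.

(a) *A common space for all $n$.* By Skorokhod's representation, there are maps $\alpha_n,\alpha,\beta_n,\beta$ on $[0,1]$ with laws $G_p,G,H_n,H$, such that $\alpha_n\to\alpha$ and $\beta_n\to\beta$ almost everywhere. Put
$$
F_n(s,t)=f_n(\alpha_n(s),\beta_n(t)),\qquad F(s,t)=f(\alpha(s),\beta(t)),\qquad\Psi=\Psi_{F,c}.
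$$
Assumption 2 and bounded convergence give
$$
\|F_n-F\|_1\le\iint|f_n-f|\,dG_p\,dH_n+\iint\big|f(\alpha_n(s),\beta_n(t))-F(s,t)\big|\,ds\,dt\longrightarrow0.
$$
Up to null sets, partition $[0,1]$ into sets $A_1,\dots,A_p$ of measure $1/p$ with $\alpha_n=a_l$ on $A_l$. If several $a_l$ coincide, this means dividing their common level set into equal parts. Define $u_n\in\mathcal U$ by $u_n=g_l$ on $A_l$. Then $\int u_n=\mathbb Em_n(z)$.

We have $c_nF_n^\top u_n=\tau_i$ on $\{\beta_n=b_i\}$, and so $\Psi_{F_n,c_n}u_n=\phi(\kappa_l)$ on $A_l$. Lemma A.2 and (A.2) now give
$$
\|u_n-\Psi u_n\|_1\le C\omega_n,\qquad
\omega_n:=\varepsilon_n+n^{-1/2}+\|F_n-F\|_1+|c_n-c|\longrightarrow0.
$$

(b) *Existence, uniqueness and convergence.* By Lemma A.1, $\|u_n-u_{n'}\|_1\le C(\omega_n+\omega_{n'})$. Hence $u_n$ converges in $L^1$ to some $u\in\mathcal U$, and
$$
\Big|\mathbb Em_n(z)-\int u\Big|\le\|u_n-u\|_1\le C\omega_n. \tag{A.11}
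$$
By (A.2), $u=\Psi u$. By Lemma A.1, $\Psi$ has no other fixed point in $\mathcal U$.

(c) *Return to equation (2.3).* For $h\in\mathcal U$, define the continuous $\Gamma$-valued function
$$
(Th)(a)=\int f(a,b)\,\phi\Big(c\int_0^1f(\alpha(s),b)\,h(s)\,ds\Big)\,dH(b),\qquad a\in\mathbb R^k.
$$
Then $\Psi h=\phi\circ(Th)\circ\alpha$. Since $1/(1+K)=-z\phi(K)$, equation (2.3) reads
$$
K=T(\phi\circ K\circ\alpha).
$$
The function $K=Tu$ solves it, because $\phi\circ K\circ\alpha=\Psi u=u$.

Conversely, suppose $K'$ is $\Gamma$-valued and satisfies (2.3), both $G$-almost everywhere. Then $\phi\circ K'\circ\alpha$ is a fixed point of $\Psi$ in $\mathcal U$, so it equals $u$. Thus $K'=Tu$ at every point where $K'$ satisfies (2.3). This proves (i). Moreover, $\int u=\int\phi(K)\,dG$ is the number $m(z)$ in (2.4).

(d) *The limiting measure.* We have shown that $\mathbb Em_n(z)\to m(z)$ for every $z\in\mathbb C^+$. Taking $B=I$ in (2.1) gives
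$$
\mathbb E\int x\,d\mu_{S_n}(x)=\frac1{np}\sum_i\mathbb E\|x_i\|^2\le M+\varepsilon_n/c_n.
$$
The measures $\mathbb E\mu_{S_n}$ on $[0,\infty)$ are therefore tight. Any weak limit point $\mu$ is a probability measure with Stieltjes transform $m$, and this determines $\mu$.

By (A.8) and the Borel–Cantelli lemma, almost surely $m_n\to m$ on a countable dense subset of $\mathbb C^+$. The bound $|m_n'(z)|\le(\operatorname{Im}z)^{-2}$ extends this convergence to all of $\mathbb C^+$. The Stieltjes continuity theorem gives (ii). ∎

### A.4. Proof of Corollary 4.1

In Section A.3, take $\alpha_n(s)=\lceil ps\rceil/p$, $\beta_n(t)=\lceil nt\rceil/n$, $\alpha(s)=s$ and $\beta(t)=t$. Then $\|F_n-F\|_1=O(1/n)$, and the bound follows from (A.8) and (A.11). ∎
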